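\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Vol}{\operatorname{vol}}

\begin{document}

\title{The mean Robin--Neumann gap via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded, piecewise smooth planar domain. Rudnick, Wigman and Yesha showed that the differences between its Robin eigenvalues, with parameter $\sigma>0$, and its Neumann eigenvalues have mean value $2\sigma\length(\partial\Omega)/\area(\Omega)$. We give a short proof. Ky Fan's inequality traps the sum of the differences between two sums of boundary integrals of eigenfunctions, and we evaluate these by applying Parseval's identity to a Gaussian centred on the boundary. No eigenvalue perturbation theory, off-diagonal heat kernel estimate or previously known Weyl law is used. The proof extends to variable Robin functions and to all dimensions.
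\end{abstract}

\maketitle

\section{Statement of results}

Consider a bounded, piecewise smooth domain $\Omega\subset\R^2$, with outward unit normal $\nu$. Given $\sigma\geq0$, write $\lambda_0^\sigma\leq\lambda_1^\sigma\leq\dots$ for the eigenvalues of the problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\sigma u=0\ \text{ on }\partial\Omega ,
\]
and $u_{0,\sigma},u_{1,\sigma},\dots$ for a corresponding real orthonormal basis of $L^2(\Omega)$. The Robin--Neumann gaps (RN gaps) are the numbers
\[
d_n(\sigma):=\lambda_n^\sigma-\lambda_n^0 .
\]

As in Hassell and Zelditch \cite[Definition 3.1]{HZ}, whose setting is the one used in \cite{RWY}, a piecewise smooth domain has Lipschitz boundary, and the boundary is smooth outside a closed set $\Sigma$ of measure zero. We call the points of $\overline\Omega\setminus\Sigma$ \emph{regular}.

\subsection{The mean value}
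Our purpose is to give a simple proof of the following theorem of Rudnick, Wigman and Yesha \cite[Theorem 1.1]{RWY}.

\begin{thm}\label{thm:mean}
For every bounded, piecewise smooth $\Omega\subset\R^2$ and every $\sigma>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N d_n(\sigma)=\frac{2\length(\partial\Omega)}{\area(\Omega)}\cdot\sigma .
\]
\end{thm}

The original proof differentiates each eigenvalue in the Robin parameter, using the perturbation theory in \cite{AFK}. It then quotes the boundary local Weyl law of \cite{HZ} for each intermediate parameter, and integrates with the help of a Gaussian heat kernel bound that is uniform in the parameter.

Frank and Larson \cite{FL} found a second proof, which covers Lipschitz domains and a large class of unbounded Robin functions. Starting from Gaussian bounds, they approximate the Robin heat kernel by iterated integrals of the Neumann heat kernel, and pass from heat traces to Riesz means and then to the gaps. They also obtain a pointwise Weyl law by more elementary means than \cite{HZ}. For analogues on metric graphs see \cite{BSS,BK}.

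\subsection{The heat kernel on the diagonal}
We first bound the sum of the gaps from both sides, in a way that involves only the parameters $0$ and $\sigma$ (Lemma~\ref{lem:sandwich}). Karamata's Tauberian theorem then reduces Theorem~\ref{thm:mean} to the behaviour of
\[
K_\sigma(x;t):=\sum_{n\geq0}e^{-t\lambda_n^\sigma}u_{n,\sigma}(x)^2 .
\]
Set $m(x)=1$ for $x\in\Omega$ and $m(x)=2$ for $x\in\partial\Omega$.

\begin{thm}\label{thm:heat}
Fix $\sigma\geq0$.
\begin{enumerate}
\item[(a)] There is $C=C(\Omega)$ such that $K_\sigma(x;t)\leq C/t$ for all regular $x$ and all $0<t\leq2$.
\item[(b)] At every regular point $x$ we have $4\pi t\,K_\sigma(x;t)\to m(x)$ as $t\to0$.
\end{enumerate}
\end{thm}

Statements of this kind are well known, and part (a) is a textbook argument of Nash \cite{Nash,Davies}, which we reproduce. The main simplification is in the proof of (b). The eigenfunction coefficients of a Gaussian centred at $x$ are approximately $e^{-t\lambda_n^\sigma}u_{n,\sigma}(x)$. If the error is measured in $\ell^2$, then (a) alone suffices to bound it, and Parseval's identity gives (b). There is no parametrix series to sum and no flattening of the boundary, and the corners need no separate treatment.

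The tools are classical. Comparison with the free fundamental solution, followed by a Tauberian theorem, is the method of Carleman \cite{Carleman}; see also \cite{MP}. Our identity \eqref{eq:duhamel} is Duhamel's formula written in the eigenbasis, and \eqref{eq:normal} is the usual estimate for double layer potentials. Applying Parseval's identity to a radial function centred at $x$ is familiar from Il'in's work on spectral functions \cite{Ilin}.

\subsection{Generalizations}
It is pointed out in \cite{RWY} that Theorem~\ref{thm:mean} extends to higher dimensions and to positive continuous Robin functions. In \S\ref{sec:general} we obtain both extensions by the same argument. We do not aim at the greater generality of \cite{FL}, or at the results of \cite{RWY} on individual gaps.

\section{Generalities}

\subsection{The weak formulation}
The Robin problem is defined by the quadratic form
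\[
Q_\sigma(f)=\int_\Omega|\nabla f|^2+\sigma\int_{\partial\Omega}f^2,\qquad f\in H^1(\Omega),
\]
where boundary integrals are taken with respect to arclength. Thus
\begin{equation}\label{eq:weak}
\int_\Omega\nabla u_{n,\sigma}\cdot\nabla v+\sigma\int_{\partial\Omega}u_{n,\sigma}v=\lambda_n^\sigma\int_\Omega u_{n,\sigma}v
\end{equation}
for all $v\in H^1(\Omega)$. By elliptic regularity, the eigenfunctions are continuous at every regular point. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $A\ll B$ for $A=O(B)$.

\subsection{A two-sided bound for sums of gaps}

\begin{lem}\label{lem:sandwich}
For all $\sigma>0$ and $N\geq0$,
\[
\sum_{n=0}^N\int_{\partial\Omega}\sigma u_{n,\sigma}^2\ \leq\ \sum_{n=0}^N d_n(\sigma)\ \leq\ \sum_{n=0}^N\int_{\partial\Omega}\sigma u_{n,0}^2 .
\]
\end{lem}

\begin{proof}
Ky Fan's inequality \cite{Fan} says that if $v_0,\dots,v_N\in H^1(\Omega)$ are orthonormal in $L^2(\Omega)$ and $\tau\geq0$, then
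\[
\sum_{n=0}^N\lambda_n^\tau\leq\sum_{n=0}^NQ_\tau(v_n).
\]
(The right side is $\sum_k w_k\lambda_k^\tau$, where the weights $w_k=\sum_n\langle v_n,u_{k,\tau}\rangle^2$ lie in $[0,1]$ and add up to $N+1$.) Taking $\tau=\sigma$ and $v_n=u_{n,0}$ gives the upper bound. Taking $\tau=0$ and $v_n=u_{n,\sigma}$ gives the lower bound.
\end{proof}

\section{The mean value}\label{sec:mean}

We now deduce Theorem~\ref{thm:mean} from Theorem~\ref{thm:heat}. Recall Karamata's theorem \cite[\S XIII.5]{Feller}: let $a_n\geq0$, $0\leq\lambda_0\leq\lambda_1\leq\dots\to\infty$ and $A,\rho>0$. If $\sum_n a_ne^{-t\lambda_n}\sim At^{-\rho}$ as $t\to0$, then
\[
\sum_{\lambda_n\leq\lambda}a_n\sim\frac{A\lambda^\rho}{\Gamma(\rho+1)},\qquad\lambda\to\infty .
\]
Taking $\lambda=\lambda_N-1$ and $\lambda=\lambda_N$, we see that also
\begin{equation}\label{eq:karamata}
\sum_{n=0}^Na_n\sim\frac{A\lambda_N^\rho}{\Gamma(\rho+1)},\qquad N\to\infty .
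\end{equation}

Let $\tau$ be $0$ or $\sigma$. Integrate $tK_\tau(x;t)$ over $\Omega$ and over $\partial\Omega$. By Theorem~\ref{thm:heat} and dominated convergence, as $t\to0$,
\[
\sum_ne^{-t\lambda_n^\tau}\sim\frac{\area(\Omega)}{4\pi t},\qquad
\sum_ne^{-t\lambda_n^\tau}\int_{\partial\Omega}u_{n,\tau}^2\sim\frac{2\length(\partial\Omega)}{4\pi t}.
\]
Applying \eqref{eq:karamata} to both series and dividing, we get
\[
\lim_{N\to\infty}\frac1{N+1}\sum_{n=0}^N\int_{\partial\Omega}u_{n,\tau}^2=\frac{2\length(\partial\Omega)}{\area(\Omega)} .
\]
So the two bounds in Lemma~\ref{lem:sandwich}, divided by $N$, both tend to $2\sigma\length(\partial\Omega)/\area(\Omega)$. The term $n=0$ does not affect the limit, and Theorem~\ref{thm:mean} follows. \qed

\section{The heat kernel on the diagonal}\label{sec:heat}

Fix $\sigma\geq0$, and abbreviate $\lambda_n=\lambda_n^\sigma$, $u_n=u_{n,\sigma}$. For regular $x$ we consider the sequence
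\[
U_t(x):=\bigl(e^{-t\lambda_n}u_n(x)\bigr)_{n\geq0},\qquad\text{so that}\quad\|U_t(x)\|_{\ell^2}^2=K_\sigma(x;2t).
\]
Throughout, $0<t\leq1$.

\subsection{A uniform upper bound: Proof of Theorem~\ref{thm:heat}(a)}\label{sec:nash}
Let $P_t$ be the heat semigroup, $P_tu_n=e^{-t\lambda_n}u_n$. Since $\sigma\geq0$, the form $Q_\sigma$ does not increase when $f$ is replaced by $|f|$ or by $\min(\max(f,0),1)$. By the Beurling--Deny criteria \cite[\S1.3]{Davies}, this implies $\|P_tf\|_1\leq\|f\|_1$.

The Sobolev embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, applied to $f^2$, gives $\|f\|_4^2\ll\|f\|_2\|f\|_{H^1}$. Together with H\"older's inequality $\|f\|_2^3\leq\|f\|_1\|f\|_4^2$, this yields Nash's inequality
\[
\|f\|_2^2\ll\|f\|_1\|f\|_{H^1}.
\]

Take $f\in L^2(\Omega)$ with $\|f\|_1=1$, and put $f_t=e^{-t}P_tf$ and $E(t)=\|f_t\|_2^2$. As $\|f_t\|_1\leq1$, there is $c=c(\Omega)>0$ with
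\[
E'=-2\bigl(Q_\sigma(f_t)+\|f_t\|_2^2\bigr)\leq-2\|f_t\|_{H^1}^2\leq-cE^2 .
\]
Hence $E(t)\leq1/(ct)$, and so $\|P_tf\|_2\ll t^{-1/2}\|f\|_1$. By duality,
\[
\|P_tf\|_\infty\ll t^{-1/2}\|f\|_2 .
\]
For a finite sum $f=\sum a_nu_n$ this reads
\[
\Bigl|\sum a_ne^{-t\lambda_n}u_n(x)\Bigr|\ll t^{-1/2}\|a\|_{\ell^2},
\]
and by continuity it holds at every regular $x$. Taking the supremum over $a$, we obtain
\begin{equation}\label{eq:upper}
\|U_t(x)\|_{\ell^2}\ll t^{-1/2},
\end{equation}
with a constant depending only on $\Omega$. This proves (a), and shows that each $u_n$ is bounded. \qed

\subsection{Expanding a Gaussian: Proof of Theorem~\ref{thm:heat}(b)}\label{sec:gauss}
Fix a regular point $x$, and let $m=m(x)$. Implied constants may now depend on $\Omega$, $\sigma$ and $x$. For $s>0$ put
\[
g_s(y):=\frac m{4\pi s}\,e^{-|y-x|^2/4s},\qquad c_n(s):=\int_\Omega g_su_n .
\]
As $s\to0$, the indicator function of $(\Omega-x)/\sqrt s$ converges almost everywhere to that of the plane if $m=1$, and to that of a half-plane with $0$ on its boundary if $m=2$. Substituting $y=x+\sqrt s\,z$ and using dominated convergence, we find
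\begin{equation}\label{eq:limits}
c_n(s)\to u_n(x),\qquad \|g_s\|_2^2\sim\frac m{8\pi s}\qquad(s\to0).
\end{equation}

The Gaussian solves the heat equation, and its defect in the boundary condition is
\[
b_s(y):=\frac{\partial g_s}{\partial\nu}(y)+\sigma g_s(y)=\Bigl(\sigma-\frac{(y-x)\cdot\nu(y)}{2s}\Bigr)g_s(y).
\]
For almost all $y\in\partial\Omega$ we have
\begin{equation}\label{eq:normal}
|(y-x)\cdot\nu(y)|\ll|y-x|^2 .
\end{equation}
This is trivial when $y$ is bounded away from $x$. If $x\in\partial\Omega$, choose coordinates centred at $x$ in which the nearby boundary is a smooth graph $y=(\xi,\varphi(\xi))$ with $\varphi(0)=\varphi'(0)=0$. The left side is then at most $|\xi\varphi'(\xi)-\varphi(\xi)|\ll\xi^2$.

By \eqref{eq:normal}, $|b_s(y)|\ll s^{-1}e^{-|y-x|^2/8s}$. Integrating over finitely many Lipschitz graphs that cover $\partial\Omega$ gives
\begin{equation}\label{eq:defect}
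\int_{\partial\Omega}|b_s|\ll s^{-1/2}.
\end{equation}

Green's formula and \eqref{eq:weak}, with $v=g_s$, show that
\[
c_n'(s)=\int_\Omega u_n\Delta g_s
=\int_{\partial\Omega}u_n\frac{\partial g_s}{\partial\nu}-\int_\Omega\nabla u_n\cdot\nabla g_s
=-\lambda_nc_n(s)+\int_{\partial\Omega}b_su_n .
\]
The last term is integrable at $s=0$ by \eqref{eq:defect}, and $c_n(0+)=u_n(x)$ by \eqref{eq:limits}. Solving this ordinary differential equation, we get
\begin{equation}\label{eq:duhamel}
c_n(t)-e^{-t\lambda_n}u_n(x)=\int_0^t\int_{\partial\Omega}b_s(y)\,e^{-(t-s)\lambda_n}u_n(y)\,dy\,ds .
\end{equation}

Now take the $\ell^2$ norm in $n$. By Parseval's identity, the sequence $(c_n(t))_n$ has norm $\|g_t\|_2$. Minkowski's inequality, \eqref{eq:upper} and \eqref{eq:defect} therefore give
\[
\begin{split}
\Bigl|\,\|g_t\|_2-\|U_t(x)\|_{\ell^2}\Bigr|
&\leq\int_0^t\int_{\partial\Omega}|b_s(y)|\,\|U_{t-s}(y)\|_{\ell^2}\,dy\,ds\\
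&\ll\int_0^t\frac{ds}{\sqrt{s(t-s)}}=\pi .
\end{split}
\]
The error is bounded, whereas $\|g_t\|_2\to\infty$. Hence, by \eqref{eq:limits},
\[
K_\sigma(x;2t)=\|U_t(x)\|_{\ell^2}^2\sim\|g_t\|_2^2\sim\frac m{8\pi t}.
\]
This is (b), and the proof of Theorem~\ref{thm:mean} is complete. \qed

\section{Variable Robin functions and higher dimensions}\label{sec:general}

For a function $\sigma$ on $\partial\Omega$, the boundary term of $Q_\sigma(f)$ is $\int_{\partial\Omega}\sigma f^2$.

\begin{thm}\label{thm:general}
Let $\Omega\subset\R^d$, $d\geq2$, be bounded and piecewise smooth, and let $\sigma\in L^\infty(\partial\Omega)$ be non-negative. Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nd_n(\sigma)=\frac2{\Vol_d(\Omega)}\int_{\partial\Omega}\sigma .
\]
\end{thm}

\begin{proof}
We may assume that $\int_{\partial\Omega}\sigma>0$. Lemma~\ref{lem:sandwich} and its proof are unchanged.

In \S\ref{sec:nash}, Nash's inequality becomes $\|f\|_2^{2+4/d}\ll\|f\|_1^{4/d}\|f\|_{H^1}^2$; for $d\geq3$ it follows from $H^1\subset L^{2d/(d-2)}$ and H\"older's inequality. It gives $E'\leq-cE^{1+2/d}$, and so $\|P_tf\|_\infty\ll t^{-d/4}\|f\|_2$. In particular each $u_n$ is bounded, and is therefore a weak solution of a Neumann problem with bounded interior and boundary data. On a bounded Lipschitz domain such solutions are continuous up to the boundary \cite{Nittka}. As before, we conclude that
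\begin{equation}\label{eq:upper d}
\|U_t(x)\|_{\ell^2}\ll t^{-d/4}
\end{equation}
uniformly in $x$.

In \S\ref{sec:gauss}, take $g_s(y)=m(4\pi s)^{-d/2}e^{-|y-x|^2/4s}$. Then $c_n(s)\to u_n(x)$ and $\|g_s\|_2^2\sim m(8\pi s)^{-d/2}$, and both \eqref{eq:normal} and \eqref{eq:duhamel} remain valid. From $|b_s(y)|\ll s^{-d/2}e^{-|y-x|^2/8s}$ we get
\[
\|b_s\|_{L^1(\partial\Omega)}\ll s^{-1/2},\qquad\|b_s\|_{L^2(\partial\Omega)}\ll s^{-(d+1)/4}.
\]

The one new point is that $(t-s)^{-d/4}$ need not be integrable, so we split the integral in \eqref{eq:duhamel} at $s=t/2$. Let $V(s)$ be the sequence with entries $e^{-(t-s)\lambda_n}\int_{\partial\Omega}b_su_n$. For $s\leq t/2$, Minkowski's inequality and \eqref{eq:upper d} give
\[
\|V(s)\|_{\ell^2}\ll s^{-1/2}t^{-d/4}.
\]
For $t/2<s<t$, take a finitely supported unit vector $a\in\ell^2$ and put $f=\sum a_ne^{-(t-s)\lambda_n}u_n$. Then
\[
\|f\|_{H^1}^2\leq\sum a_n^2(1+\lambda_n)e^{-2(t-s)\lambda_n}\ll(t-s)^{-1}.
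\]
Since $\langle a,V(s)\rangle=\int_{\partial\Omega}b_sf$, the Cauchy--Schwarz inequality and the trace bound $\|f\|_{L^2(\partial\Omega)}\ll\|f\|_{H^1}$ give
\[
\|V(s)\|_{\ell^2}\ll t^{-(d+1)/4}(t-s)^{-1/2}.
\]
Altogether,
\[
\Bigl|\,\|g_t\|_2-\|U_t(x)\|_{\ell^2}\Bigr|\leq\int_0^t\|V(s)\|_{\ell^2}\,ds\ll t^{(1-d)/4}=o(t^{-d/4}).
\]

Thus $(4\pi t)^{d/2}K_\sigma(x;t)\to m(x)$ at every regular point, boundedly by \eqref{eq:upper d}, and the same holds for $K_0$. Integrate both kernels over $\Omega$, and over $\partial\Omega$ with weight $\sigma$. The argument of \S\ref{sec:mean}, with $\rho=d/2$, shows that both bounds in Lemma~\ref{lem:sandwich} are asymptotic to $2N\int_{\partial\Omega}\sigma/\Vol_d(\Omega)$.
\end{proof}

\end{document}
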